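# Motohashi's formula for pairs of Dirichlet *L*-functions and applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an exact spectral expansion for the mean square of $L(\frac12+it,\chi_1)L(\frac12+it,\chi_2)$, where $\chi_1,\chi_2$ are primitive characters of arbitrary conductors $q_1,q_2$. We bound the dual cubic moment by $(q_1q_2)^{1/2+\epsilon}$. For a quadratic field of odd discriminant $D$, this gives the mean square of the Dedekind zeta function with error $O(|D|^{1/3}T^{2/3+\epsilon})$ whenever $|D|\leqslant T$. For every modulus $q\leqslant T$, the fourth moment of an individual Dirichlet $L$-function has error $O(q^{1/3}T^{2/3+\epsilon})$ in root mean square over the characters. The results are unconditional.

## 1. Introduction

Let $\chi_1,\chi_2$ be primitive Dirichlet characters of conductors $q_1>1$ and $q_2\geqslant1$. Throughout,
$$Q=q_1q_2,\qquad q=[q_1,q_2],\qquad \psi=\chi_1\overline{\chi_2},\qquad \vartheta=7/64 .$$
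We study
$$E(T;\chi_1,\chi_2)=\int_0^T\Big(\big|L(\tfrac12+it,\chi_1)L(\tfrac12+it,\chi_2)\big|^2-P(\log t)\Big)dt .$$
Here $P=P_{\chi_1,\chi_2}$ is the polynomial giving the main term, constructed in Section 4.3. The case $\chi_1=\chi_2$ is the fourth moment of one $L$-function. The case of real $\chi_1$ and trivial $\chi_2$ is the mean square of a quadratic Dedekind zeta function.

### 1.1. Overview and motivation

Motohashi [17] expressed the fourth moment of $\zeta(s)$ through a cubic moment of automorphic $L$-functions, and treated quadratic fields in [18]. Kaneko [13, Theorem 1.1] obtained such a formula for $\chi_1=\chi_2$ of prime conductor. An average over characters was handled in [1]. Nelson [19] and Wu [22] proved very general identities between distributions, and Blomer–Jana–Nelson [2] found explicit local transforms in the cuspidal analogue.

We extend Kaneko's theorem to all pairs of characters, with explicit weights and main terms. The identity is an explicit instance of the framework of [19, 22]. Our main contribution is the estimation of its spectral side. The table compares the consequences with the work of Topaçoğullari [21] and Grimmelt–Merikoski [9], omitting $\epsilon$. The results of [9] assume squarefree conductors and smooth weights.

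| Setting | Source | Error term | Power saving for |
|---|---|---|---|
| Quadratic fields | [21] | $Q^{2/3}T^{2/3}+Q^{5/4-3\vartheta/2}T^{1/2+\vartheta}$ | $Q<T^{50/139}$ |
| $\chi_1\neq\chi_2$ | [9] | $Q^{3/4}T^{1/2+\vartheta}$ | $Q<T^{25/48}$ |
| $(q_1,q_2)=1$ | Corollary 1.3 | $Q^{1/3}T^{2/3}+Q^{1/2-\vartheta+\vartheta^2}T^{1/2+\vartheta}$ | $Q<T^{1600/1649}$ |
| Quadratic fields, $Q$ odd | Corollary 1.4 | $Q^{1/3}T^{2/3}$ | $Q<T$ |
| $\chi_1=\chi_2$ | [9] | $qT^{1/2+\vartheta}$ | $q<T^{25/64}$ |
| $\chi_1=\chi_2$, almost all characters | Corollary 1.5 | $q^{1/3}T^{2/3}$ | $q<T$ |

### 1.2. Statement of main results

For $\mathsf s=(s_1,s_2,s_3,s_4)$ put
$$\mathcal Z(\mathsf s;g)=\int_{\mathbb R}L(s_1+it,\chi_1)L(s_2+it,\chi_2)L(s_3-it,\overline{\chi_1})L(s_4-it,\overline{\chi_2})g(t)\,dt .$$
We view Dirichlet characters as idele class characters, and write $\nu=|\cdot|$ and $L(\chi\nu^s)=L(s,\chi)$. A superscript $q$ removes the Euler factors at $p\mid q$. Let $S=\{\infty\}\cup\{p\mid q\}$ and
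$$(\mu_1,\mu_2,\mu_3,\mu_4)=(\chi_1\nu^{s_1},\chi_2\nu^{s_2},\overline{\chi_1}\nu^{s_3},\overline{\chi_2}\nu^{s_4}),\qquad \alpha=\nu^{\frac12(s_1+s_2+s_3+s_4)-1},\qquad \beta_i=\frac{\nu\alpha}{\mu_i\mu_3}\quad(i=1,2).$$
Then $\beta_1\beta_2=\mu_4/\mu_3$. At the central point, where all $s_i=\frac12$, we have $(\alpha,\beta_1,\beta_2)=(1,1,\psi)$.

**Local weights.** Define measures $m_v$ on the unitary characters $\xi$ of $\mathbb Q_v^\times$. The measure $m_\infty$ is $\frac12g(t)\,dt$ on each of the two lines $\xi=\operatorname{sgn}^\kappa\nu^{it}$. The measure $m_p$ is the Haar probability measure on unramified characters, multiplied by $L_p(\mu_1\xi)L_p(\mu_2\xi)L_p(\mu_3/\xi)L_p(\mu_4/\xi)$. Put
$$h_v(u)=\int(\xi/\mu_3)(1-u)\,dm_v(\xi),\qquad \widetilde h_v(\rho)=\int h_v(u)\rho(u)\,d^\times u .$$
Write $\mathsf G(\rho)=\gamma(1,\rho^{-1})$ for Tate's gamma factor. For $v\in S$, with the measures of Section 1.5, set
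$$w_v(\pi)=\int_{\Re\rho=1/4}\gamma(\tfrac12,\pi_v\otimes\rho)\,\mathsf G(\rho\beta_1)\mathsf G(\rho\beta_2)\,\widetilde h_v(\rho\alpha)\,d\rho,\qquad w_q=\prod_{p\mid q}w_p. \tag{1.1}$$

**Spectral measure.** Write $\pi_\eta=\eta\boxplus\eta^{-1}$ and
$$\int A(\pi)\,d\pi=\sum_{\pi\text{ cuspidal}}\frac{A(\pi)}{2L^q(1,\operatorname{Ad}\pi)}+\frac q{\varphi(q)}\sum_{\eta}\int_{\mathbb R}\frac{A(\pi_{\eta\nu^{it}})}{|L^q(1+2it,\eta^2)|^2}\frac{dt}{4\pi}.$$
Here $\eta$ runs over primitive Dirichlet characters, and both sums are restricted to representations of $\mathrm{PGL}_2(\mathbb A)$ whose conductor $N_\pi$ divides $Q$. Put
$$\mathcal L(\pi)=L^q(\tfrac12,\pi\otimes\alpha)L^q(\tfrac12,\pi\otimes\beta_1)L^q(\tfrac12,\pi\otimes\beta_2).$$

**Main term.** If $\delta$ is one of $\alpha,\beta_1,\beta_2$ or its inverse, let $\delta',\delta''$ denote the other two. Put
$$Z(\delta)=\frac{\prod_\pm L^q(\nu\delta\delta'^{\pm1})L^q(\nu\delta\delta''^{\pm1})}{L^q(\nu^2\delta^2)},\qquad Y_I=\prod_{v\in S}\int\xi(-1)^{|I|/2}\prod_{i\in I}X_i(\xi)\,dm_v(\xi),$$
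where $X_i=\mathsf G(\nu\xi^{-1}\mu_i^{-1})$ for $i=1,2$ and $X_i=\mathsf G(\nu\xi\mu_i^{-1})$ for $i=3,4$. The six terms familiar from the recipe of [5] are
$$\mathcal N=Z(\alpha)Y_\emptyset+Z(\beta_1)Y_{13}+Z(\beta_2)Y_{23}+Z(\beta_1^{-1})Y_{24}+Z(\beta_2^{-1})Y_{14}+Z(\alpha^{-1})Y_{1234}.$$
Finally, let $\mathcal R=0$ if $q_2>1$. If $q_2=1$, let
$$\begin{aligned}\mathcal R=2\pi\zeta(s_2+s_4-1)\big\{&g(i(s_2-1))L(1+s_1-s_2,\chi_1)L(s_2+s_3-1,\overline{\chi_1})\\&+g(i(1-s_4))L(s_1+s_4-1,\chi_1)L(1+s_3-s_4,\overline{\chi_1})\big\}.\end{aligned}$$

**Theorem 1.1.** *Let $g$ be holomorphic and $O((1+|t|)^{-A})$ in $|\Im t|\leqslant A$, with $A$ sufficiently large. In the region $|\Re s_i-\frac12|<\frac1{20}$, the function $\mathcal N$ extends holomorphically, and*
$$\mathcal Z(\mathsf s;g)=\mathcal N-\mathcal R+\int\mathcal L(\pi)w_q(\pi)w_\infty(\pi)\,d\pi . \tag{1.2}$$
*The spectral side converges absolutely.*

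Let $C_\pi=1+|t_\pi|$ if $\pi$ has Laplace eigenvalue $\frac14+t_\pi^2$, and let $C_\pi$ be the weight if $\pi$ is holomorphic. Put $\theta_\pi=|t_\pi|$ if the eigenvalue is exceptional, and $\theta_\pi=0$ otherwise.

**Theorem 1.2.** *Let $\mathsf s$ be the central point, and let $K\geqslant1$.*

1. *With $\Theta=Q^{1/2-\vartheta}q^{1/2}$, we have*
$$\int_{C_\pi\leqslant K}|\mathcal L(\pi)w_q(\pi)|\,\Theta^{\theta_\pi}\,d\pi\ll_\epsilon Q^{1/2+\epsilon}K^{2+\epsilon}. \tag{1.3}$$
2. *If $\chi_1,\chi_2$ are real with odd coprime conductors, then (1.3) holds with $\Theta=Q$.*
3. *Let $w_{q,\chi}$ be the weight attached to the pair $(\chi,\chi)$. Part 1, with $Q=q^2$, holds for $\sum_\chi c_\chi w_{q,\chi}$ in place of $w_q$. Here $\chi$ runs over the primitive characters modulo $q$, and $\sum|c_\chi|^2\leqslant1$.*

### 1.3. Quantitative applications

**Corollary 1.3.** *For every pair $\chi_1,\chi_2$ and all $T\geqslant Q$,*
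$$E(T;\chi_1,\chi_2)\ll_\epsilon Q^{1/3}T^{2/3+\epsilon}+Q^{1/2}T^{1/2+\epsilon}\Big(\frac{T}{Q^{1/2-\vartheta}q^{1/2}}\Big)^{\vartheta}.$$
*The first term can be dropped if the sharp cutoff is replaced by $W(t/T)$ for a fixed $W\in C_c^\infty(0,\infty)$.*

**Corollary 1.4.** *If $\chi_1,\chi_2$ are real with odd coprime conductors and $T\geqslant Q$, then $E(T;\chi_1,\chi_2)\ll_\epsilon Q^{1/3}T^{2/3+\epsilon}$. In particular, for a quadratic field $F$ of odd discriminant $D$ and $T\geqslant|D|$,*
$$\int_0^T|\zeta_F(\tfrac12+it)|^2dt=\int_0^TP(\log t)\,dt+O_\epsilon\big(|D|^{1/3}T^{2/3+\epsilon}\big).$$

**Corollary 1.5.** *For all $1<q\leqslant T$,*
$$\frac1q\sum_{\substack{\chi\ (\mathrm{mod}\ q)\\ \text{primitive}}}|E(T;\chi,\chi)|^2\ll_\epsilon q^{2/3}T^{4/3+\epsilon}.$$
*Hence, for fixed $\delta>0$ and $q\leqslant T^{1-\delta}$, all but $O(qT^{-\delta/4})$ primitive characters satisfy $|E(T;\chi,\chi)|\leqslant T^{1-\delta/6}$.*

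**Remark 1.6.** Under Selberg's eigenvalue conjecture, the proof gives the bound of Corollary 1.4 for every pair. Unconditionally, we have not been able to remove the second term of Corollary 1.3 in general. The assumption that $D$ is odd comes only from the result quoted in (2.8).

### 1.4. Sketch of the method and organisation

Section 2 collects background. In Section 3 we write the off-diagonal terms as a sum over $2\times2$ matrices, following Bruggeman–Motohashi [4] and Wu [22], and expand it spectrally.

Section 4 proves Theorem 1.2 and the corollaries. As in Ivić–Motohashi [11], Cauchy's inequality separates a fourth moment from a second moment. We keep $|w_q|^2$ in the second moment and return to the geometric side, as Grimmelt–Merikoski [9] do. No character sums need to be estimated there. Torus equivariance controls the unipotent terms, and a lower bound for dimensions of representations, in the spirit of Sarnak–Xue [20], controls the rest.

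Appendix A proves a density theorem for exceptional eigenvalues weighted by $L(\frac12,\pi)^4$. It uses the rearrangement of periods from Michel–Venkatesh [15], which is a form of the spectral reciprocity of [3].

### 1.5. Notation and conventions

We write $A\preccurlyeq B$ if $A\ll_\epsilon(QKT)^\epsilon B$, omitting any parameter that is absent. *Negligible* means smaller than any fixed negative power of these parameters. We put $\widehat g(y)=\int g(t)e^{-ity}dt$.

Let $\mathbf e$ be the standard additive character, and let $dx$ be self-dual. For $v\in S$ we take $d^\times x=dx/|x|$, and $d\rho$ is the dual measure. For $p\notin S$ the units have multiplicative volume one. The real part of a quasi-character is defined by $|\rho|=\nu^{\Re\rho}$.

On $G=\mathrm{PGL}_2$ write $n(x)=\left(\begin{smallmatrix}1&x\\&1\end{smallmatrix}\right)$ and $a(y)=\left(\begin{smallmatrix}y&\\&1\end{smallmatrix}\right)$. We use the coordinates and Tamagawa measure
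$$\mathbf g=\begin{pmatrix}x&xy-z\\1&y\end{pmatrix},\qquad u=\frac z{xy},\qquad d\mathbf g=\frac{dx\,dy\,dz}{|z|^2}=\frac{dx}{|x|}\frac{dy}{|y|}\frac{du}{|u|^2}. \tag{1.4}$$
Thus $G(\mathbb Z_p)$ has volume $1-p^{-2}$. Put $\mathbf K=\prod_{p\mid q}G(\mathbb Z_p)$, with principal congruence subgroups $\mathbf K(M)$. When $p$ is fixed, write $p^{n_i}\parallel q_i$ and $n=\max(n_1,n_2)$.

## 2. Local and automorphic tools

### 2.1. Gamma factors

Tate's theory gives
$$\mathsf G(\rho)\mathsf G(\nu/\rho)=\rho(-1),\qquad L^q(\lambda)\prod_{v\in S}\mathsf G(\lambda_v)=L^q(\nu/\lambda), \tag{2.1}$$
the latter for Hecke characters $\lambda$ unramified outside $S$. We need two integrals. In each, the quasi-characters $a,b$ or $a,b,c,d$ have positive real parts with sum less than one:
$$\int a(y)\,(ab)^{-1}(1+y)\,d^\times y=\frac{\mathsf G(a)\mathsf G(b)}{\mathsf G(ab)}, \tag{2.2}$$
$$\int_{\Re\rho=0}\mathsf G(a\rho)\mathsf G(b\rho)\mathsf G(c/\rho)\mathsf G(d/\rho)\,d\rho=\frac{\mathsf G(ac)\mathsf G(ad)\mathsf G(bc)\mathsf G(bd)}{\mathsf G(abcd)}. \tag{2.3}$$
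The first is the Gelfand–Graev beta integral. The second is the analogue of Barnes's lemma. To prove it when $\Re(abcd)<\frac12$, apply (2.2) twice and use Parseval's identity. The left side becomes
$$\mathsf G(ac)\mathsf G(bd)\int(ad)(y)\,(abcd)^{-1}(1+y)\,d^\times y,$$
and (2.2) applies again. The general case follows by continuation.

### 2.2. Kirillov models

We realise $\pi_v$ in $L^2(\mathbb Q_v^\times,d^\times y)$, and put $\ell_\omega(W)=\int W(y)\omega(y)\,d^\times y$. In the coordinates (1.4), the local functional equation reads
$$\pi_v(\mathbf g)W(y_1)=\mathbf e(xy_1)\int_{\Re\rho=0}\gamma(\tfrac12,\pi_v\otimes\rho)\rho(zy_1)\int\mathbf e(yy_2)W(y_2)\rho(y_2)\,d^\times y_2\,d\rho. \tag{2.4}$$
Suppose that a cusp form $\phi$ has Whittaker function $\prod W_v$, normalised spherical outside $S$. The Rankin–Selberg method gives (see [15, §2.2])
$$\|\phi\|^2=\frac{2L^q(1,\operatorname{Ad}\pi)}{\zeta^q(2)}\prod_{v\in S}\|W_v\|^2. \tag{2.5}$$
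For Eisenstein series, with spectral measure $dt/4\pi$, the numerator becomes $\frac{\varphi(q)}q|L^q(1+2it,\eta^2)|^2$.

By Kim–Sarnak [14], all local components that occur are $\vartheta$-tempered. In particular $\theta_\pi\leqslant\vartheta$.

**Lemma 2.1.** *For unitary $\omega$, the functional $\ell_\omega$ has norm $O(\sqrt{n+1})$ on the $\mathbf K(p^n)$-fixed vectors of $\pi_p$.*

*Proof.* Such a vector $W$ and its Weyl translate are supported in $|y|\leqslant p^n$. By the functional equation, $\ell_{\omega\nu^s}(W)/L(\frac12+s,\pi_p\otimes\omega)$ is a Laurent polynomial in $p^{-s}$ with exponents in $[-n,n]$. The $L$-factor is $\asymp1$ on $\Re s=0$. Apply Cauchy's inequality and Parseval's identity. ∎

### 2.3. Known estimates

Sums over $\pi$ are over cuspidal representations. The harmonic weights in $d\pi$ are $\preccurlyeq1$, by [10] and Siegel's theorem, and $L(1,\operatorname{Ad}\pi)\preccurlyeq1$. The spectral large sieve [8, Theorem 2] with the approximate functional equation, and [16, Theorem 10.1], give
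$$\sum_{N_\pi=N,\ C_\pi\leqslant K}|L(\tfrac12,\pi)|^4\ll(NK^2)^{1+\epsilon},\qquad \sum_{\substack{\eta\ (\mathrm{mod}\ N)\\\text{primitive}}}\int_{-K}^K|L(\tfrac12+it,\eta)|^4dt\ll(NK)^{1+\epsilon}. \tag{2.6}$$
Iwaniec's density theorem [12, Theorem 11.7] gives
$$\sum_{N_\pi\mid N,\ \theta_\pi>0}N^{4\theta_\pi}\ll N^{1+\epsilon}. \tag{2.7}$$
For the real primitive character $\psi$ of odd conductor $N$, Conrey–Iwaniec [6] proved
$$\sum_{N_\pi\mid N,\ \pi\text{ Maaß},\ |t_\pi|\leqslant1}|L(\tfrac12,\pi\otimes\psi)|^3\ll N^{1+\epsilon}. \tag{2.8}$$

### 2.4. Detecting exceptional eigenvalues

For $\mathbf h=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{PSL}_2(\mathbb R)$ put $\|\mathbf h\|^2=a^2+b^2+c^2+d^2$. For $X\geqslant1$, let $k_X$ be $X^{-1/2}$ times the indicator function of $\|\mathbf h\|^2\leqslant4X$. This set has volume $\asymp X$.

If $\theta_\pi>0$, the spherical function of $\pi_\infty$ is $\gg\|\mathbf h\|^{2\theta_\pi-1}$. So $k_X$ acts on the weight zero vector by a scalar $\gg X^{\theta_\pi}$. Two hyperbolic discs of radius $r$ whose centres are at distance $d$ meet in area $O(e^{r-d/2})$. Hence
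$$k_X*k_X(\mathbf h)\ll\|\mathbf h\|^{-1}\mathbf 1_{\|\mathbf h\|\leqslant4X}. \tag{2.9}$$

## 3. Proof of Theorem 1.1

Assume at first that $\widehat g\in C_c^\infty(\mathbb R)$, that all $\Re s_i$ are large, and that $\frac12<\Re\beta_2<\Re\beta_1<\frac34$.

### 3.1. Atkinson's dissection

Open the four Dirichlet series with variables $a,d,b,c$, in that order, and group the terms by $u=1-bc/ad$. We have
$$h_\infty(u)=(1-u)^{-s_3}\,\widehat g(-\log(1-u))\,\mathbf 1_{u<1}.$$
The integral defining $h_p$ selects the terms of the Euler factor with $|bc/ad|_p=|1-u|_p$. The product formula for $\mu_3$ therefore gives
$$\mathcal Z=\sum_{u\in\mathbb Q\setminus\{1\}}\prod_vh_v(u).$$
By Ramanujan's identity, the term $u=0$ is $Z(\alpha)Y_\emptyset$.

### 3.2. The off-diagonal terms as a period

Let $\Phi_{p,i}=\mu_i^{-1}\mathbf 1_{\mathbb Z_p^\times}$ if $\mu_i$ is ramified at $p$, and $\Phi_{p,i}=\mathbf 1_{\mathbb Z_p}$ otherwise. Define
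$$\Phi_p\begin{pmatrix}a&b\\c&d\end{pmatrix}=\frac{\Phi_{p,1}(a)\Phi_{p,2}(d)\Phi_{p,3}(b)\Phi_{p,4}(c)}{\operatorname{vol}(\mathbb Z_p^\times,d^\times x)^2},\qquad f_p(\mathbf g)=\sum_{j\in\mathbb Z}\Phi_p(p^j\mathbf g)\,(\nu\alpha)(\det p^j\mathbf g).$$
Fix a nonnegative $V_0\in C_c^\infty(1,2)$ with $\int V_0\,d^\times x=1$, and put
$$f_\infty(\mathbf g)=V_0(x)V_0(y)\beta_1(x)\beta_2(y)(\nu\alpha)(u)h_\infty(u).$$
At every place,
$$\iint f_v(\mathbf g)\beta_1^{-1}(x)\beta_2^{-1}(y)\,d^\times x\,d^\times y=(\nu\alpha)(u)h_v(u), \tag{3.1}$$
where $u$ is held fixed. For finite $v$ this follows from
$$(\nu\alpha)(ad)\,\beta_1(c/a)\,\beta_2(c/d)=\mu_3^{-1}(1-u)\,\mu_1(a)\mu_2(d)\mu_3(b)\mu_4(c).$$

Put $f=\prod f_v$ and $\mathcal K(\mathbf g_1,\mathbf g_2)=\sum_{\mathbf m\in G(\mathbb Q)}f(\mathbf g_1^{-1}\mathbf m\mathbf g_2)$. Write
$$\mathcal P(\mathcal K)=\iint_{(\mathbb Q^\times\backslash\mathbb A^\times)^2}\mathcal K(a(y_1),a(y_2))\beta_1(y_1)\beta_2(y_2)\,d^\times y_1\,d^\times y_2 .$$
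The function $f_\infty$ is supported on matrices with no zero entry. The two tori act freely on these matrices, with orbits indexed by $u\neq0,1$. Unfolding and (3.1) give
$$\mathcal Z=Z(\alpha)Y_\emptyset+\mathcal P(\mathcal K).$$

### 3.3. Removal of the constant terms

Let $\mathcal K_1,\mathcal K_2,\mathcal K_{12}$ be the constant terms of $\mathcal K$ in the first variable, the second variable and both. As in [22], put $\mathcal K^*=\mathcal K-\mathcal K_1-\mathcal K_2+\mathcal K_{12}$. In the coordinates (1.4),
$$\mathcal K(a(y_1),a(y_2))=\sum_{x,y\in\mathbb Q,\ z\in\mathbb Q^\times}f\Big(\frac x{y_1},\frac y{y_2},\frac z{y_1y_2}\Big).$$
Taking a constant term replaces the sum over $x$ or $y$ by an adelic integral. Hence
$$\mathcal P(\mathcal K_1)=\iiint f(x,y,z)\,(\nu\beta_1/\beta_2)(y)\,(\nu\beta_1)^{-1}(z)\,dx\,d^\times y\,d^\times z .$$
By (3.1), the factor at $v\in S$ is $\widetilde h_v(\alpha/\beta_1)$.

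Let $p\notin S$. Given $c,d,\Delta\in\mathbb Z_p$, the set of $a\in\mathbb Z_p$ with $ad\equiv\Delta\pmod c$ has measure $|c/(c,d)|$ if $(c,d)\mid\Delta$, and is empty otherwise. The factor at $p$ is thus
$$\sum_{(c,d)\mid\Delta}(\nu\beta_1\beta_2)(c)\,(\nu\beta_1/\beta_2)(d)\,(\alpha/\beta_1)(\Delta)\,|(c,d)|^{-1},$$
with $c,d,\Delta$ running over nonnegative powers of $p$. The Euler product converges absolutely, and
$$\mathcal P(\mathcal K_1)=\frac{L^q(\alpha/\beta_1)L^q(\nu\alpha\beta_1)L^q(\nu\beta_1\beta_2)L^q(\nu\beta_1/\beta_2)}{L^q(\nu^2\beta_1^2)}\prod_{v\in S}\widetilde h_v(\alpha/\beta_1). \tag{3.2}$$

Next put $\Psi(x)=\iint f(x,y,z)(\nu\beta_2)^{-1}(z)\,dy\,d^\times z$. Then
$$\mathcal P(\mathcal K_2-\mathcal K_{12})=\int_{\mathbb Q^\times\backslash\mathbb A^\times}\Big(\sum_{x\in\mathbb Q^\times}\Psi(x/y)-|y|\int_{\mathbb A}\Psi\Big)\frac{\beta_1}{\nu\beta_2}(y)\,d^\times y .$$
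The function $\Psi$ is $q\widehat{\mathbb Z}$-periodic, its real component lies in $C_c^\infty(\mathbb R^\times)$, and it is $\ll\prod_p\max(1,|x|_p)^{-2-2\Re\beta_2}$. So the sum over $x$ is $O(|y|^{1+2\Re\beta_2})$ as $|y|\to0$. By Poisson summation, the bracket decays rapidly as $|y|\to\infty$. Splitting at $|y|=1$ shows that the integral is the meromorphic continuation of the Mellin transform of the sum over $x$. It therefore equals (3.2) with $\beta_1$ and $\beta_2$ interchanged.

These two terms are meromorphic in $\mathsf s$, and we evaluate them near the central point. For $\omega=\xi/\mu_3$ and $0<\Re\lambda<\Re s_3<1$, formula (2.2) gives
$$\widetilde h_v(\lambda)=\lambda(-1)\mathsf G(\lambda)\int\frac{\mathsf G(\lambda^{-1}\omega^{-1})}{\mathsf G(\omega^{-1})}\,dm_v(\xi). \tag{3.3}$$
For $\lambda=\alpha/\beta_i$, the quotient is $\omega(-1)X_iX_3$. The signs $\lambda_v(-1)$ of a Hecke character unramified outside $S$ have product one over $S$. By (2.1), the two terms are $Z(\beta_1)Y_{13}$ and $Z(\beta_2)Y_{23}$.

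### 3.4. The cubic moment side

Since $\Re\alpha$ is large, $f$ and any prescribed number of its derivatives are integrable against a prescribed power of the height on $G(\mathbb A)$. We may therefore expand $\mathcal K$ spectrally.

One-dimensional representations do not contribute to $\mathcal K^*$. After removal of constant terms, the remaining Hecke integrals converge absolutely, because $\Re\beta_i>\frac12$. The function $\prod_{p\notin S}f_p$ acts on spherical vectors by $L^q(\frac12,\pi\otimes\alpha)/\zeta^q(2)$. The function $f_p$ is left invariant under the matrices of $G(\mathbb Z_p)$ with $p^{n_1}\mid b$ and $p^{n_2}\mid c$, so only conductors $N_\pi\mid Q$ occur. By (2.5),
$$\mathcal P(\mathcal K^*)=\int\mathcal L(\pi)\prod_{v\in S}J_v\,d\pi,\qquad J_v=\sum_W\ell_{\beta_1}(\pi_v(f_v)W)\,\ell_{\beta_2}(\overline W), \tag{3.4}$$
where $W$ runs over an orthonormal basis.

We claim that $J_v=w_v(\pi)$. Suppose first that $f_v$ is smooth and compactly supported in $(x,y,z)\in\mathbb Q_v^2\times\mathbb Q_v^\times$. Insert (2.4), and apply Tate's local functional equation in $x$ and $y$. This gives
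$$J_v=\int_{\Re\rho=0}\gamma(\tfrac12,\pi_v\otimes\rho)\mathsf G(\rho\beta_1)\mathsf G(\rho\beta_2)\int f_v(\mathbf g)\beta_1^{-1}(x)\beta_2^{-1}(y)\rho(u)\,d\mathbf g\,d\rho .$$
For our test functions, the inner integral is $\widetilde h_v(\rho\alpha)$ by (3.1).

At infinity, a dyadic partition in $u$ reduces to the compactly supported case. At $p$, decompose $\Phi_p$ according to the valuations of $c$ and of the determinant. Every piece is bi-invariant under $n(q\mathbb Z_p)$. So $J_p=\int(\pi_p(f_p)W_2)W_1\,d^\times y$ with the fixed $L^2$ functions $W_i=\beta_i\mathbf 1_{q^{-1}\mathbb Z_p}$, and the same holds for each piece. By (2.4) and Parseval's identity, the $\rho$-integrand of a piece has $L^1$ norm at most $\|W_1\|\|W_2\|$ times the $L^1$ norm of that piece. We may thus sum the pieces. Moving the contour to $\Re\rho=\frac14$ proves the claim.

### 3.5. Analytic continuation

The weights are holomorphic in the region
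$$\Re\alpha>-\tfrac1{10},\qquad-\tfrac1{10}<\Re\beta_i<\tfrac34,\qquad\Re s_i>0 .$$
At $p\mid q$, the integral $\widetilde h_p(\rho\alpha)$ converges for $\Re(\rho\alpha)>0$ and $\Re(\rho\beta_i)<1$. If $\rho$ has large conductor $p^m$, only a neighbourhood of $u=1$ contributes. There $h_p$ is either constant or a multiple of $(\beta_1\beta_2)(1-u)$. The integrand in (1.1) is then $O(p^{-2m})$, which is summable.

At infinity, $\widetilde h_\infty(\lambda)$ is holomorphic and rapidly decreasing for $\Re\lambda>0$. Moving the contour to the right and using Stirling's formula gives $w_\infty(\pi)\ll C_\pi^{-A}$ for every $A$, locally uniformly in $\mathsf s$. So the cuspidal sum continues holomorphically.

In the Eisenstein integral, let each $\delta\in\{\alpha,\beta_1,\beta_2\}$ cross the line $\Re\delta=\frac12$. The poles at $\eta^{\pm1}=\nu^{1/2}/\delta$ cross the contour and contribute equally. At such a pole, a factor $L^q(\delta^2)$ cancels between numerator and denominator. Since $\zeta^q$ has residue $\varphi(q)/q$, we acquire the term
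$$\frac{L^q(\nu\delta'/\delta)L^q(\nu\delta''/\delta)L^q(\delta\delta')L^q(\delta\delta'')}{L^q(\nu^2\delta^{-2})}\prod_{v\in S}w_v(\pi_{\nu^{1/2}/\delta}). \tag{3.5}$$
Here $w_v$ is computed on $\Re\rho=0$, which is legitimate while $\alpha,\beta_1,\beta_2$ have positive real parts.

The gamma factor of this representation is $\mathsf G(\delta/\rho)\mathsf G(\nu/\delta\rho)$. Insert (3.3), and cancel $\mathsf G(\nu/\delta\rho)$ against $\mathsf G(\delta\rho)$ by (2.1). The two signs $\rho(-1)$ also cancel. Near the central point, (2.3) now gives
$$w_v=(\alpha\delta)(-1)\,\mathsf G(\delta\delta')\mathsf G(\delta\delta'')\int\frac{\mathsf G(\delta'/\alpha\omega)\mathsf G(\delta''/\alpha\omega)}{\mathsf G(\mu_3/\xi)\mathsf G(\mu_4/\xi)}\,dm_v(\xi).$$
We have $\mathsf G(\beta_i/\alpha\omega)=X_i$ and $1/\omega=\mu_3/\xi$. By (2.1), the terms (3.5) for $\delta=\alpha,\beta_1,\beta_2$ are respectively $Z(\alpha^{-1})Y_{1234}$, $Z(\beta_1^{-1})Y_{24}$ and $Z(\beta_2^{-1})Y_{14}$.

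The continuation of the left side is $\mathcal Z+\mathcal R$, because the poles of the two zeta functions cross the real $t$-axis when $q_2=1$. This proves (1.2). All its terms other than $\mathcal N$ are holomorphic, so $\mathcal N$ is too.

Finally, the bound $w_\infty\ll C_\pi^{-10}$ uses only finitely many derivatives of $\widehat g$, weighted by a fixed exponential. Every term of (1.2) is continuous in such a norm. Approximation gives the stated class of test functions. ∎

## 4. Implications of Theorem 1.1

From now on, $\mathsf s$ is the central point.

### 4.1. A second moment with arbitrary local weights

Define the *level* of an irreducible representation $\sigma$ of $\mathbf K/\mathbf K(q)$ to be the order $M$ of $\sigma(n(1))$. Then $\sigma$ is trivial on the normal closure of $n(M)$. This contains the image of the principal congruence subgroup $\Gamma(M)\subset\prod_{p\mid q}\mathrm{SL}_2(\mathbb Z_p)$. Conjugation by the diagonal torus shows that every primitive $M$th root of unity is an eigenvalue of $\sigma(n(1))$. Hence $\dim\sigma\geqslant\varphi(M)$. Let $e_M$ be the central idempotent that projects onto level $M$.

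Let $F$ be a positive definite function on $\mathbf K/\mathbf K(q)$ satisfying
$$F=F*e_M,\qquad F(\mathbf g\,a(t))=\overline\psi(t)F(\mathbf g)\quad\text{for all units }t. \tag{4.1}$$
Since $F(1)\asymp\sum_\sigma\dim\sigma\cdot\operatorname{tr}\sigma(F)$, we have
$$\|\sigma(F)\|\preccurlyeq F(1)/M,\qquad\|F\|_2^2\preccurlyeq F(1)^2/M. \tag{4.2}$$

Let $v_1,v_2$ represent $\ell_1,\ell_{\overline\psi}$ on the $\mathbf K(q)$-fixed vectors of $\bigotimes_{p\mid q}\pi_p$. Lemma 2.1 gives $\|v_i\|\preccurlyeq1$. Put $\mathcal Q_F(\pi)=\langle\pi(F)v_2,v_2\rangle$.

**Proposition 4.1.** *For every such $F$, summing over cuspidal $\pi$ unramified outside $q$, we have*
$$\sum_{C_\pi\leqslant K}|L(\tfrac12,\pi\otimes\psi)|^2\,\mathcal Q_F(\pi)\,M^{\theta_\pi}\preccurlyeq K^2F(1).$$

*Proof.* Let $R=CK(qK)^\epsilon$, with $C$ a large constant. We use two choices of a test function $k$ on $G(\mathbb R)$ and a vector $W_\infty\in\pi_\infty$ of norm $O(1)$. The first proves the bound without the factor $M^{\theta_\pi}$. The second treats $\theta_\pi>0$.

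**(a)** Let $k\geqslant0$ be smooth, of integral one and size $O(R^3)$, and supported within $1/R$ of the identity. Put $W_0(y)=V_0(y/K)$. In the Kirillov model the Lie algebra acts through $y$, $y\partial_y$ and $y^{-1}((y\partial_y)^2-y\partial_y+O(K^2))$, where $O(K^2)$ is a scalar. So derivatives of $W_0$ of order $j$ have norm $O(K^j)$. Take
$$W_\infty=\sum_{0\leqslant j<A}(1-\pi(k))^jW_0$$
with $A$ large. Then $\pi(k)W_\infty-W_0=-(1-\pi(k))^AW_0$ is negligible in any fixed Sobolev norm.

**(b)** Suppose $\theta_\pi>0$, and take $K=2$. Let $W_\infty$ be the weight zero vector, and let $k(\mathbf h)=k_{\sqrt M}(n(-x_0)\mathbf h)$ for a small fixed $x_0>0$. Then $\pi(k)W_\infty$ is a scalar of size $\gg M^{\theta_\pi/2}$ times $W_0=\pi(n(x_0))W_\infty$.

In both cases $|\ell_{\overline\psi}(W_0)|\gg1$. In case (b) this holds because the sine and cosine transforms of $y^{-1/2}K_\theta(2\pi y)$ are nonzero at small $x_0$, uniformly in $0\leqslant\theta\leqslant\vartheta$. The derivative bounds also show that $W_0$ and its Weyl translate are negligible for $|y|\geqslant R$.

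Form mutually orthogonal cusp forms $\phi'$ from $W_\infty$ and orthonormal bases of the $\mathbf K(q)$-fixed vectors. Let $\phi$ be the image of $\phi'$ under $F^{1/2}\otimes k$, where $F^{1/2}$ is the positive convolution square root. By the Hecke integral, the sum to be estimated is
$$\preccurlyeq\sum_{\phi'}\Big|\int_0^\infty\phi(a(y))\,d^\times y\Big|^2 .$$
Conjugation by the Weyl element interchanges the ranges $y\leqslant1$ and $y\geqslant1$, and replaces $\psi$ by $\overline\psi$. So it suffices to treat $y\geqslant1$.

For $M'\mid M$, let $\varepsilon_{M'}$ project onto the characters of exact order $M'$ of the upper unipotent subgroup of $\mathbf K$. The Fourier expansion of $\varepsilon_{M'}\phi$ has only nonzero frequencies in $\frac1{M'}\mathbb Z$. Hence it is negligible at heights $y>M'R$.

Put $F'=\varepsilon_{M'}*F*\varepsilon_{M'}$. This function is positive definite, satisfies (4.1), and has $F'(1)\leqslant F(1)$. The function $b\mapsto F'(n(b))$ is invariant under multiplication by units, so it is a multiple of the Ramanujan sum modulo $M'$. Therefore
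$$|F'(n(b))|\leqslant F(1)\,(b,M')/\varphi(M'). \tag{4.3}$$
After a dyadic subdivision, Bessel's inequality and (2.5) leave us to bound
$$\sum_{\mathbf m=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb Z)}|F'(\mathbf m)|\iint_{[y,2y]^2}\big|(k*k^*)(a(y_1)^{-1}\mathbf m\,a(y_2))\big|\,d^\times y_1\,d^\times y_2 \tag{4.4}$$
for $1\leqslant y\leqslant M'R$.

In case (a), the support forces $c=0$, $|b|\ll M'$ and $y_1/y_2=1+O(1/R)$. By (4.3), the sum (4.4) is $\preccurlyeq R^2F(1)$.

In case (b), put $H_{\mathbf m}=|a|+|b|/y+|c|y+|d|$. By (2.9), the double integral is $O(1/H_{\mathbf m})$, and it vanishes unless $H_{\mathbf m}\ll\sqrt M$. The terms with $c=0$ contribute $\preccurlyeq F(1)(1+y/M')\preccurlyeq F(1)$ by (4.3). The other terms with a zero entry form harmonic sums, and also contribute $\preccurlyeq F(1)$.

For the remaining terms put $r=bc$ and $\delta_{\mathbf m}=(ac,bd,M)$. Then $H_{\mathbf m}\geqslant|r|^{1/2}$, so $|r|\ll M$. Each value of $r$ arises from $\preccurlyeq1$ matrices.

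Let $U\subset\mathbf K$ consist of the matrices that are diagonal modulo $M$. The function $|F'|$ is constant on $U\mathbf mU$, and this double coset determines $r$ modulo $M$. The off-diagonal entries of $\mathbf m^{-1}a(t)\mathbf m$ are $(t-1)bd$ and $(1-t)ac$. So $U\mathbf mU$ contains at least $\varphi(M)/\delta_{\mathbf m}$ cosets of $U$, and its volume is $\gg M^{-1-\epsilon}/\delta_{\mathbf m}$. With (4.2), this gives
$$\sum_{\mathbf m}|F'(\mathbf m)|^2/\delta_{\mathbf m}\preccurlyeq M\|F'\|_2^2\preccurlyeq F(1)^2 .$$
On the other hand, $\delta_{\mathbf m}^2$ divides $r(r+1)\neq0$. For a given $\delta\mid M$, this confines $r$ to $\preccurlyeq1$ classes modulo $\delta^2$, and forces $|r|\gg\delta$. Hence $\sum_{\mathbf m}\delta_{\mathbf m}/|r|\preccurlyeq1$. Cauchy's inequality gives $\sum_{\mathbf m}|F'(\mathbf m)||r|^{-1/2}\preccurlyeq F(1)$. ∎

### 4.2. Proof of Theorem 1.2

Let $f$ now denote $\prod_{p\mid q}f_p$ or, in part 3, the corresponding linear combination. Write $f=\sum_{\Delta\mid q^\infty}f_\Delta$, where $f_\Delta$ comes from the integral matrices whose determinant is $\Delta$ times a unit. Then $|f_\Delta|\preccurlyeq1/\Delta$, and $f_\Delta$ is supported on at most $\sigma_1(\Delta)=\sum_{d\mid\Delta}d$ cosets $\mathbf g\mathbf K$. By (3.4) and continuation,
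$$w_q(\pi)=\sum_{\Delta\mid q^\infty}\sum_{M\mid q}w_{\Delta,M}(\pi),\qquad w_{\Delta,M}(\pi)=\langle\pi(f_\Delta*e_M)v_2,v_1\rangle .$$
The decay of $\vartheta$-tempered matrix coefficients gives $w_{\Delta,M}\ll q^{O(1)}\Delta^{-1/4}$. This justifies the continuation, and lets us assume $\Delta\leqslant(QK)^{O(1)}$. There remain $\preccurlyeq1$ pairs $(\Delta,M)$. Fix one pair, and fix the conductor $N_\pi=N\mid Q$.

Put $f'=f_\Delta*e_M$ and $F=\sigma_1(\Delta)\,(f'^**f')\,\mathbf 1_{\mathbf K}$. If $f'_j$ are the restrictions of $f'$ to the cosets $\mathbf g\mathbf K$, then $F=\sigma_1(\Delta)\sum_jf_j'^**f_j'$. So $F$ is positive definite, and it satisfies (4.1). Cauchy's inequality over the cosets and (4.2) give
$$|w_{\Delta,M}(\pi)|^2\preccurlyeq\mathcal Q_F(\pi)\preccurlyeq F(1)/M,\qquad F(1)=\sigma_1(\Delta)\|f'\|_2^2. \tag{4.5}$$

For cusp forms, use Cauchy's inequality, (2.6), Theorem A.1 and Proposition 4.1. These absorb the weight $(N^{1/2-\vartheta}M^{1/2})^{\theta_\pi}$. The rest of $\Theta^{\theta_\pi}$ is at most $(Qq/NM)^{\vartheta/2}$.

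For Eisenstein series, $\eta$ has conductor $N^{1/2}$, which divides $q$. Convexity gives $|\mathcal L|\preccurlyeq(qK)^{1/2}|L(\frac12+it,\eta)|^4$. Use the second bound in (4.5), and then (2.6).

The total contribution to (1.3) is
$$\preccurlyeq K^2\,(NF(1))^{1/2}\Big\{\Big(\frac{Qq}{NM}\Big)^{\vartheta/2}+\Big(\frac qM\Big)^{1/2}\Big\}. \tag{4.6}$$

*Part 1.* Here $F(1)\preccurlyeq1$, so it suffices to show that $w_{\Delta,M}(\pi)\neq0$ implies
$$q/M\ll Q/N. \tag{4.7}$$
Let $m,c,n_0$ be the exponents of $p$ in $M$, in $N$ and in the conductor of $\psi$. The representation $\pi_p$ contains a nonzero vector fixed by $\Gamma(p^m)$ on which $a(\mathbb Z_p^\times)$ acts by $\psi$. Hence $\psi^2$ has conductor exponent at most $m$. The vector is also fixed by $\mathbf K(p^{\max(m,n_0)})$, which implies $c\leqslant2\max(m,n_0)$.

Suppose that $n_0\leqslant m$. If $n_1\neq n_2$, then $m=n_0=n$. If $n_1=n_2$, then $c\leqslant2m$. In both cases $n-m\leqslant n_1+n_2-c$, which is the local form of (4.7). For $p=2$ we always have $n_0\leqslant m+3$, and the same inequality holds up to a constant.

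It remains to consider odd $p$ with $n_0>m$. Then $m=0$, and $\psi$ is quadratic on $\mathbb Z_p^\times$. So $\pi_p$ is a ramified quadratic twist of an unramified representation, and $c=2$. Since $n_0=1$ and $c\leqslant n_1+n_2$, we must have $n_1=n_2$. The required inequality holds if $n\geqslant2$.

If $n=1$, we show that the projection $f'$ vanishes. Let $\mathbf g$ be an integral matrix. It is enough to find $\mathbf k_0\in\mathrm{GL}_2(\mathbb Z_p)$, with determinant a nonresidue, such that $\Phi_p(\mathbf g\mathbf k_0\mathbf k)=\Phi_p(\mathbf g\mathbf k)$ for all $\mathbf k\in\mathrm{GL}_2(\mathbb Z_p)$. If $\mathbf g$ is invertible modulo $p$, take $\mathbf k_0=\mathbf g^{-1}a(t)\mathbf g$. Otherwise choose $\mathbf k_0$ with $\mathbf g\mathbf k_0\equiv\mathbf g\pmod p$. This proves (4.7).

*Part 2.* Only the exceptional spectrum needs a new estimate. The argument above gives $M=Q$, so $|w_q|\preccurlyeq Q^{-1/2}$ by (4.5). We have $\frac12-\vartheta+\frac23\geqslant1$. Summing over $N_\pi\mid Q$ with $\theta_\pi>0$, Hölder's inequality gives
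$$\sum|\mathcal L(\pi)|Q^{\theta_\pi}\preccurlyeq\Big(\sum|L(\tfrac12,\pi)|^4Q^{(1-2\vartheta)\theta_\pi}\Big)^{1/2}\Big(\sum|L(\tfrac12,\pi\otimes\psi)|^3\Big)^{1/3}\Big(\sum Q^{4\theta_\pi}\Big)^{1/6}.$$
This is $\preccurlyeq Q$ by Theorem A.1, (2.8) and (2.7).

*Part 3.* Now $\psi=1$, so $N\mid M^2$. By (4.6), it suffices to prove $F(1)\preccurlyeq q/M$. The map $(c_\chi)\mapsto\Delta^{1/2}f'$ from $\ell^2$ to $L^2$ is a tensor product of local maps. We show that each local map has squared norm $O(p^{n-m})$.

Let $p^k\parallel\Delta$ and $X=ad/bc$. Up to a bounded factor, the local function is $p^{-k}\sum c_\chi\chi_p^{-1}(X)$, supported on the matrices with unit entries and $|X-1|=p^{-k}$. By (1.4), its squared norm is
$$\asymp\int_{|X|=1,\ |X-1|=p^{-k}}\Big|\sum c_\chi\chi_p^{-1}(X)\Big|^2dX .$$

If $k<n$, this is $O(\sum|c_\chi|^2)$ by orthogonality. The function is right invariant under $\mathbf K(p^{n-k})$, so $k\leqslant n-m$, as required.

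If $k\geqslant n$, the squared norm is $O(p^{n-k}\sum|c_\chi|^2)$, which settles $m=0$. The function is constant on its support and right $\mathbf K(p)$-invariant, so $m\leqslant1$. Its support has density $(p-1)/(p+1)$ in each coset $\mathbf gG(\mathbb Z_p)$ that it meets. Projection onto level $p$ therefore multiplies the squared norm by $O(1/p)$, which settles $m=1$. ∎

### 4.3. The main term

Put $s_j=\frac12+2^jz$. The central value of $\mathcal N$ is its mean over a small circle $|z|=\epsilon$. On this circle, the factors $Z$ and the integrals at finite places are $\preccurlyeq1$. Hence
$$\mathcal N=\int g(t)\mathcal M(t)\,dt,\qquad\mathcal M(t)\ll(Q(1+|t|))^\epsilon .$$
For $t\geqslant1$ and $i\leqslant2<j$, Stirling's formula gives $\xi(-1)X_iX_j=\pm(t/2\pi)^{1-s_i-s_j}(1+O(1/t))$ at infinity.

Define $P(\log t)$ as the mean obtained by dropping these $O$-terms. It is the constant Laurent coefficient at $z=0$ of a combination of powers of $t$, so $P$ is a polynomial. Its degree is at most $4$, and at most $2$ if $\chi_1\neq\chi_2$. Moreover,
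$$\int_0^T\big|\mathcal M(t)-P(\log t)\big|\,dt\preccurlyeq1 .$$

### 4.4. The archimedean weight

Fix $V$ with $\widehat V\in C_c^\infty(-\frac1{10},\frac1{10})$ and $\widehat V(0)=1$. For $1\leqslant H\leqslant T$ put $K=T/H$ and
$$g_x(t)=\frac1H\int_0^xV\Big(\frac{t-t'}H\Big)dt' .$$

**Lemma 4.2.** *For $g=g_x$ with $|x|\leqslant T$, the weight $w_\infty(\pi)$ is $O_A((TC_\pi)^{-A})$ if $C_\pi>KT^\epsilon$. Otherwise*
$$w_\infty(\pi)\preccurlyeq T^{1/2+\theta_\pi}C_\pi^{-3/2}+T^{1/4}C_\pi^{-3/4}.$$

*Proof.* We have $\widehat g(y)=(1-e^{-ixy})\widehat V(Hy)/iy$. Let $\rho=\operatorname{sgn}^\kappa\nu^{\sigma+i\tau}$, and cut the integral $\widetilde h_\infty(\rho)$ smoothly into ranges $|u|\asymp U\ll1/H$.

If $|x|U\leqslant1$, integration by parts bounds the piece by $|x|U^\sigma(1+|\tau|)^{-A}$. If $|x|U>1$, treat the two terms of $1-e^{-ixy}$ separately. The second has phase $x\log(1-u)+\tau\log|u|$. When $|\tau|\asymp|x|U$, the second derivative test gives $U^{\sigma-1}(1+|\tau|)^{-1/2}$. Everything else is $O(U^{\sigma-1}(1+|\tau|)^{-A})$. Thus
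$$\widetilde h_\infty(\rho)\ll T^{1-\sigma}(1+|\tau|)^{\sigma-3/2}(1+|\tau|/K)^{-A}\qquad(\tfrac14\leqslant\sigma\leqslant\tfrac34).$$
For any larger fixed $\sigma$, integration by parts gives $O(T(1+|\tau|/K)^{-A})$.

The two factors $\mathsf G$ in (1.1) are together $O((1+|\tau|)^{2\sigma-1})$. Away from its poles, $\gamma(\frac12,\pi\otimes\rho)$ is
$$\ll\prod_\pm(1+|\tau\pm t_\pi|)^{-\sigma}\qquad\text{or}\qquad\ll(C_\pi+|\tau|)^{-2\sigma}$$
in the nonholomorphic and holomorphic cases respectively. Moving the contour far to the right proves the first claim.

For the second claim, move the contour to $\sigma=\frac34$. The new integral is $O(T^{1/4}C_\pi^{-3/4})$. The only poles crossed are at $\sigma+i\tau=\frac12\pm it_\pi$, in the nonholomorphic case. They contribute $\preccurlyeq T^{1/2+\theta_\pi}C_\pi^{-3/2}$. If these two poles nearly coincide, bound their joint contribution on a circle of radius $\asymp1/\log T$. ∎

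### 4.5. Proofs of Corollaries 1.3–1.5

For Corollaries 1.3 and 1.4, let $\|\cdot\|$ be the absolute value and $B=Q$. For Corollary 1.5, let $\|a\|^2=q^{-1}\sum_\chi|a_\chi|^2$ and $B=q$. In the latter case $\mathcal L$ and $w_\infty$ do not depend on $\chi$, so part 3 of Theorem 1.2 applies by duality.

We have $\mathcal R\preccurlyeq Q^{1/2}$ when $q_2=1$, since $g_x(\pm i/2)\ll1$. Summing dyadically over $C_\pi$, Theorems 1.1 and 1.2 and Lemma 4.2 give, for $|x|\leqslant T$,
$$\|\mathcal Z(g_x)-\mathcal N(g_x)\|\preccurlyeq\mathcal E:=B^{1/2}\Big(\frac T{H^{1/2}}+\frac{T^{3/2}}{H^{5/4}}+T^{1/2}\Big(1+\frac T\Theta\Big)^\vartheta\Big). \tag{4.8}$$
For $|x|>T$, the same bound holds with an extra factor $(x/T)^2$.

Choose $V\geqslant0$. Put
$$I(x)=\int_0^x|L(\tfrac12+it,\chi_1)L(\tfrac12+it,\chi_2)|^2dt,\qquad I_H(x)=\int V(v)I(x+Hv)\,dv .$$
Then $\mathcal Z(g_x)=I_H(x)-I_H(0)$. Since $I$ is increasing,
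$$0\leqslant I(x+H)-I(x)\ll I_H(x+2H)-I_H(x-H).$$
By (4.8) and Section 4.3, the right side has norm $\preccurlyeq(H+\mathcal E)(1+|x|/T)^2$. As $V$ decays rapidly, $\|I_H(x)-I(x)\|\preccurlyeq H+\mathcal E$ for $x=0$ and $x=T$. Smoothing changes the main term by $\preccurlyeq H$. Hence $\|E(T)\|\preccurlyeq H+\mathcal E$.

Take $H=B^{1/3}T^{2/3}$, which lies in $[T^{2/3},T]$. We obtain
$$\|E(T)\|\preccurlyeq B^{1/3}T^{2/3}+(BT)^{1/2}(1+T/\Theta)^\vartheta .$$
This is the bound of Corollary 1.3. In the other two corollaries $\Theta\geqslant B$, because $\Theta=Q$ or $\Theta=q^{3/2-2\vartheta}$. Since $\vartheta\leqslant\frac16$, the first term then dominates.

For a smooth weight, take instead $\widehat V=1$ near zero and $H=T^{1-\epsilon}$. Then $W(t/T)$ differs from $-\int W'(v)g_{vT}(t)\,dv$ by $O((T+|t|)^{-A})$. The last assertion of Corollary 1.3 follows from (4.8). ∎

## A. Fourth moments of exceptional Maaß newforms

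**Theorem A.1.** *For every $N\geqslant1$,*
$$\sum_{N_\pi=N,\ \theta_\pi>0}|L(\tfrac12,\pi)|^4\,N^{(1-2\vartheta)\theta_\pi}\ll_\epsilon N^{1+\epsilon}.$$

In this appendix $\preccurlyeq$ suppresses factors $N^\epsilon$.

### A.1. Reduction to periods

Give $\mathcal X_N=\Gamma_0(N)\backslash\mathrm{SL}_2(\mathbb R)$ its invariant probability measure. Let $\iota_1,\iota_2:\mathcal X_N\to\mathcal X_1$ be the maps lying over $z\mapsto z$ and $z\mapsto Nz$. They commute with right translations. The bound for Hecke eigenvalues gives, for $U_1,U_2\in L^2(\mathcal X_1)$,
$$\int(U_1\circ\iota_1)(U_2\circ\iota_2)=\int U_1\int U_2+O\big(N^{-1/2+\vartheta+\epsilon}\|U_1\|_2\|U_2\|_2\big). \tag{A.1}$$
One may omit $\vartheta$ if the $U_i$ are incomplete Eisenstein series.

There are no exceptional eigenvalues at level one. Hence, by [7], functions $U_i$ of pure weight satisfy
$$|\langle\mathbf hU_1,U_2\rangle|\ll\Big|\int U_1\int U_2\Big|+\|\mathbf h\|^{-1+\epsilon}\|U_1\|_2\|U_2\|_2. \tag{A.2}$$

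Let $E_1,E_2$ be the values at $s=\frac12$ of level one Eisenstein series of fixed even weights, each normalised by the factor $\zeta(2s)$. They have mean zero and size $O(\mathrm{ht}^{1/2}\log(2\,\mathrm{ht}))$, where $\mathrm{ht}$ is the invariant height. Put $\Psi=(E_1\circ\iota_1)(E_2\circ\iota_2)$, and let $\phi_\pi$ be the $L^2$-normalised newform of weight zero.

In each weight, the Eisenstein series of $\Gamma_0(N)$ at infinity satisfies
$$\zeta^N(2s)E_\infty(z,s)=N^{-s}\zeta(2s)\sum_{d\mid N}\mu(d)d^{-s}E(Nz/d,s).$$
After multiplication by $E_1$, the terms with $d>1$ have lower level, so they are orthogonal to $\phi_\pi$. Unfolding gives
$$|\langle\Psi,\phi_\pi\rangle|=N^{-1/2+o(1)}\,|L(\tfrac12,\pi)|^2\,|I(\pi_\infty)|,$$
where $I(\pi_\infty)$ is the archimedean Rankin–Selberg integral.

This integral defines a nonzero invariant trilinear form, and the weight zero vector generates $\pi_\infty$. So, for each parity and each $\theta\in[0,\vartheta]$, it is nonzero for some pair of weights. By continuity and compactness, finitely many pairs suffice to ensure $|I(\pi_\infty)|\gg1$.

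It is therefore enough to prove, with $X=N^{1/2-\vartheta}$, that
$$\sum X^{2\theta_\pi}|\langle\Psi,\phi_\pi\rangle|^2\preccurlyeq1.$$
For any $\Psi'\in L^2(\mathcal X_N)$, Bessel's inequality and (2.9) give
$$\sum X^{2\theta_\pi}|\langle\Psi',\phi_\pi\rangle|^2\ll\int_{\|\mathbf h\|\leqslant4X}|\langle\mathbf h\Psi',\Psi'\rangle|\frac{d\mathbf h}{\|\mathbf h\|}. \tag{A.3}$$

### A.2. Proof of Theorem A.1

We cut $\Psi$ according to the two heights $y_i=\mathrm{ht}\circ\iota_i$. Let $C$ be a large constant.

*The region $y_1,y_2\leqslant CX$.* Let $E_i'=E_i\mathbf 1_{\mathrm{ht}\leqslant CX}$. Then
$$\int E_i'\preccurlyeq X^{-1/2},\qquad\|E_i'\|_2\preccurlyeq1,\qquad\|E_i'\|_4^4\preccurlyeq X .$$
Put $U_i=(\mathbf hE_i')\overline{E_i'}$. For $\|\mathbf h\|\leqslant4X$, apply (A.2) to $E_i'$ and to $|E_i'|^2$. This gives
$$\int U_i\preccurlyeq\|\mathbf h\|^{-1},\qquad\|U_i\|_2^2\preccurlyeq X\|\mathbf h\|^{-1}.$$
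For $\Psi'=(E_1'\circ\iota_1)(E_2'\circ\iota_2)$, regrouping the four factors and using (A.1) gives
$$\langle\mathbf h\Psi',\Psi'\rangle=\int(U_1\circ\iota_1)(U_2\circ\iota_2)\preccurlyeq\|\mathbf h\|^{-2}+N^{-1/2+\vartheta}X\|\mathbf h\|^{-1}\ll\|\mathbf h\|^{-1}.$$
So the right side of (A.3) is $\preccurlyeq1$.

*The region $\max(y_1,y_2)>CX$, $y_1y_2\leqslant N^{1+\epsilon}$.* Divide this region into $\preccurlyeq1$ dyadic boxes $y_i\asymp Y_i$, and let $\Psi'$ be the restriction of $\Psi$ to one box. The condition $\mathrm{ht}\asymp Y_i$ is majorised by an incomplete Eisenstein series whose mean and squared norm are $O(1/Y_i)$. By (A.1), the box has measure
$$\preccurlyeq(Y_1Y_2)^{-1}+(NY_1Y_2)^{-1/2}\preccurlyeq(Y_1Y_2)^{-1}.$$
Hence $\|\Psi'\|_2\preccurlyeq1$.

Suppose that $Y_1\geqslant CX$, the other case being symmetric. Distinct horoballs of height $\gg Y_1$ in the upper half-plane are at distance at least $2\log Y_1-O(1)$. A translation with $\|\mathbf h\|\leqslant4X$ cannot pass from one to another. So, for every point $x$ of the box,
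$$\int_{\|\mathbf h\|\leqslant4X,\ y_1(x\mathbf h)\asymp Y_1}\frac{d\mathbf h}{\|\mathbf h\|}\ll\int_{|b|\ll X}\frac{db}{1+|b|}\preccurlyeq1 .$$
By Schur's test, the right side of (A.3) is again $\preccurlyeq1$.

*The remaining region, where $y_1y_2>N^{1+\epsilon}$.* A point of $\mathcal X_N$ is a lattice $\Lambda$ of covolume one, together with a sublattice $\Lambda'$ such that $\Lambda/\Lambda'$ is cyclic of order $N$. Their shortest vectors satisfy $|v|^2=1/y_1$ and $|v'|^2=N/y_2$. Since $|v||v'|<1$, we have $v'=\pm mv$ for the integer $m=(Ny_1/y_2)^{1/2}$.

The map $x\mapsto x+m\det(v,x)v$ preserves both lattices. So the cusp determined by $v$ has width at most $m$, and the point has normalised height at least $y_1/m=(y_1y_2/N)^{1/2}$ in that cusp. The Fourier expansion gives
$$\phi_\pi\ll N^{O(1)}\exp\big(-(y_1y_2/N)^{1/2}\big).$$
This region is therefore negligible, which completes the proof. ∎
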